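# Neural Estimation of Statistical Divergences: An Elementary Proof of the Parametric Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Statistical divergences are often estimated by maximizing an empirical variational objective over a neural network. Sreekumar and Goldfeld (2022) proved that such an estimator, with $k$ neurons and $n$ samples, has absolute error $O(k^{-1/2}+n^{-1/2})$ for the Kullback-Leibler, chi-squared and squared Hellinger divergences, provided the supports are compact and the optimal potential has bounded spectral norm. We give a short, self-contained proof of this theorem for all three divergences at once. It compares the convex part of the objective with its tangent at the optimal potential, and uses no sup-norm approximation rate, covering numbers, VC theory or chaining. For the same ReLU estimators and distribution classes in dimension $d$, it yields the stronger bound $O\big(k^{-1}+\sqrt{\log(2d)/n}\big)$. We also recover strong consistency, under a weaker condition on the width, and minimax optimality.

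## 1 Introduction

Many statistical divergences (SDs) between probability measures $\mu$ and $\nu$ can be written as

$$
\mathsf D(\mu,\nu)=\sup_u\ \mathbb E_\mu[u]-\mathbb E_\nu[h\circ u]\tag{1.1}
$$

for a convex function $h$. A neural estimator (NE) replaces the two expectations by sample means and restricts $u$ to a class of neural networks (NNs). The basic performance guarantee for this method is due to Sreekumar and Goldfeld (2022), abbreviated SG below. The purpose of this paper is to prove that guarantee by elementary means.

### 1.1 Neural Estimation of Statistical Divergences

The main result of SG, their Theorems 4–6, concerns the Kullback-Leibler (KL), $\chi^2$ and squared Hellinger ($\mathsf H^2$) divergences on $[0,1]^d$. It states that shallow NEs are strongly consistent when the maximizer $f$ of (1.1) is continuous. If $f$ has spectral norm at most $M$, it bounds their effective (approximation plus estimation) error by $O(k^{-1/2}+n^{-1/2})$. Logarithmic factors appear when $M$ is unknown.

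Their proof controls the approximation error with the sup-norm theorem of Klusowski and Barron (2018). It controls the estimation error by uniform convergence of the nonlinear objective, which takes covering bounds for VC-subgraph classes, a dimension-explicit entropy bound for convex hulls, and Dudley's integral. Consistency uses a second covering estimate and a chaining tail inequality. The steepness of $h$ on the range of the NN class enters these estimates, so each divergence is treated and tuned separately.

### 1.2 Contributions

We show that uniform convergence of the objective is unnecessary. The tangent to $h$ at $f$ has slope $r=\mathrm d\mu/\mathrm d\nu$. Subtracting it splits the empirical objective into three terms: a sample mean with expectation $\mathsf D$, a centered term that is *linear* in the discriminator, and a remainder of known sign.

To bound the NE from above, we discard the remainder. To bound it from below, we evaluate the remainder at *one* network. There it is quadratic in the approximation error, so a variance computation suffices. The linear term reduces to a single neuron. For ReLU networks with output weights of size $a\ge M$, this gives

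$$
\mathbb E\big|\hat{\mathsf D}-\mathsf D\big|\lesssim_M\frac1k+(1+a)\sqrt{\frac{\log(2d)}n}.\tag{1.2}
$$

Every ingredient of (1.2), including the contraction inequality, is proved here from calculus and basic probability.

The bound also improves on the original. The term $k^{-1/2}$ becomes $k^{-1}$, the factor $d^{3/2}$ becomes $\sqrt{\log(2d)}$, and for KL the dependence on $a$ is linear instead of exponential. The minimax corollaries and the sigmoid and Donsker-Varadhan variants follow as well. Only the error bound for sigmoid networks with growing hidden weights cites a VC inequality. We do not revisit SG's further results on total variation and unbounded supports.

### 1.3 Related Work

Variational estimation of $\mathsf f$-divergences was analyzed by Nguyen et al. (2010), whose analysis involves the Bregman gap of the objective. Later guarantees for NEs build on SG's theorem or its covering estimates (Goldfeld et al., 2022; Tsur et al., 2023; Wang and Goldfeld, 2024). Foss and Lamperski (2025) study a random-feature algorithm, also through sup-norm approximation.

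The closest arguments to ours are the following. Fan et al. (2022, Propositions 4.3 and 4.4) bound the approximation error quadratically under strong convexity. They bound the estimation error by the Rademacher complexities of the discriminator class and of its image under $h$, which they leave unevaluated. Completing that route by contraction brings back the Lipschitz constant of $h$ on the whole class, which the tangent avoids. Bach (2026) obtains an $n^{-1/2}$ rate with order $\sqrt n$ neurons for a different, spectral estimator. The upper half of our Lemma 1 is an instance of weak duality between restricted divergences and integral probability metrics (cf. Liu and Chaudhuri, 2018; Birrell et al., 2022). A discrepancy reweighted by a density ratio also appears in Fukuchi and Sakuma (2015).

The auxiliary tools are classical. Sampling neurons is Maurey's argument (Pisier, 1981; Barron, 1993), and the ReLU integral representation follows Breiman (1993) and Klusowski and Barron (2018). The contraction inequality is from Ledoux and Talagrand (1991). We use the proof in Shalev-Shwartz and Ben-David (2014, Lemma 26.9) and apply it as in Bartlett and Mendelson (2002). Density of networks with bounded weights is due to Stinchcombe and White (1990), and our proof borrows a differentiation argument of Leshno et al. (1993). Our contribution is to apply the tangent decomposition to the empirical objective, so that these tools alone give the whole theorem.

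### 1.4 Organization

Section 2 fixes the setting, and Section 3 states three lemmas. Section 4 contains the main theorem and its consequences, and Section 5 concludes. The proofs are in Appendix A, with two standard lemmas proved in Appendix B and the sigmoid variant in Appendix C.

## 2 Background and Definitions

### 2.1 Notation

Let $\mathcal X=[0,1]^d$, and let $\|u\|_\infty$ be the sup-norm of a function on $\mathcal X$. We write $\gamma[u]=\int u\,\mathrm d\gamma$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $z_+=z\vee0$. The relation $\lesssim$ hides a universal constant, and $\lesssim_M$ hides one that depends only on $M$.

Throughout, $\mu\ll\nu$ are Borel probability measures on $\mathcal X$ and $r=\mathrm d\mu/\mathrm d\nu$. The samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$ are independent, with empirical measures $\mu_n$ and $\nu_n$. Relations involving $r$ hold $\nu$-almost everywhere, and hence almost surely (a.s.) at the sample points. Since $\nu[r]=1$, every upper bound on $r$ is at least $1$.

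### 2.2 Statistical Divergences

Each divergence equals $\mathsf D=\nu[\psi]$, with $\psi$ given below. The table also lists $h$, the optimal potential $f$, a clipping map $\tau$ and a constant $\kappa$. The parameter $t\in(0,2]$ keeps the discriminator away from the pole of $h$. It is used only for $\mathsf H^2$, and conditions on $t$ are void in the other two cases.

| $\mathsf D$ | $\psi$ | $h(z)$ | $f$ | $\tau(z)$ | $\kappa$ |
|---|---|---|---|---|---|
| KL | $r\log r-r+1$ | $e^z-1$ | $\log r$ | $z$ | $1$ |
| $\chi^2$ | $(r-1)^2$ | $z+z^2/4$ | $2(r-1)$ | $z$ | $1$ |
| $\mathsf H^2$ | $(\sqrt r-1)^2$ | $z/(1-z),\ z<1$ | $1-r^{-1/2}$ | $z\wedge(1-t)$ | $1/t$ |

We assume that $f$ has a real-valued version, and all hypotheses on $f$ refer to that version. In every row, direct substitution (and $\log r\le r-1$) gives

$$
h'(f)=r,\qquad \psi=rf-h(f),\qquad 0\le\psi\le(r-1)^2.\tag{2.1}
$$

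### 2.3 Function Classes

The following classes are those of SG, specialized to $\mathcal X$.

**Definition 1 (Approximation class)** Consider extensions $\tilde f:\mathbb R^d\to\mathbb R$ of $f$ of the form $\tilde f(x)=\int e^{i\omega\cdot x}F(\mathrm d\omega)$, where $F$ is a complex Borel measure. Put $S_m=\int\|\omega\|_1^m\,|F|(\mathrm d\omega)$. The Klusowski-Barron and Barron coefficients of $f$ are

$$
c_{\mathsf{KB}}(f)=\inf\big\{S_2\vee|\tilde f(0)|\vee\|\nabla\tilde f(0)\|_1\big\},\qquad c_{\mathsf B}(f)=\inf\big\{S_1\vee|\tilde f(0)|\big\},
$$

where the infima run over extensions with finite $S_2$ and finite $S_1$, respectively.

**Definition 2 (NN class)** Let $\phi$ be the ReLU $\phi_{\mathsf R}(z)=z_+$ or the sigmoid $\phi_{\mathsf S}(z)=(1+e^{-z})^{-1}$. The class $\mathcal G_k(a_1,a_2,a_3,a_4,\phi)$ consists of the functions

$$
g(x)=\sum_{j=1}^k\beta_j\phi(w_j\cdot x+b_j)+w_0\cdot x+b_0
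$$

with $\|w_j\|_1\vee|b_j|\le a_1$ and $|\beta_j|\le a_2$ for $j\ge1$, $|b_0|\le a_3$, and $\|w_0\|_1\le a_4$. Set

$$
\begin{aligned}
\mathcal G_k^{\mathsf R}(a)&=\mathcal G_k(1,2a/k,a,a,\phi_{\mathsf R}),\\
\mathcal G_k^{\mathsf S}(a)&=\mathcal G_k(\sqrt k\log k,2a/k,a,0,\phi_{\mathsf S}),\\
\mathcal G_k^*(\phi)&=\mathcal G_k(1,1,1,0,\phi).
\end{aligned}
$$

Members of these three classes have sup-norm at most $6a$, $3a$ and $3k$, respectively.

### 2.4 Minimax Estimation Risk

Write $\bar g=\tau\circ g$. The NE based on a NN class $\mathcal G$ is

$$
\hat{\mathsf D}_{\mathcal G}=\sup_{g\in\mathcal G}\big\{\mu_n[\bar g]-\nu_n[h(\bar g)]\big\}.\tag{2.2}
$$

All suprema over NN classes below are measurable, since by continuity they can be restricted to a countable set of parameters.

Let $\mathcal P(M)$ be the set of pairs $\mu\ll\nu$ with $c_{\mathsf{KB}}(f)\le M$ that also satisfy $\mathsf D\le M$ (for KL and $\chi^2$) or $r\le M$ (for $\mathsf H^2$). These are SG's distribution classes. The minimax risk is

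$$
\mathcal R_n^\star(M)=\inf_T\sup_{(\mu,\nu)\in\mathcal P(M)}\mathbb E|T-\mathsf D|,
$$

where $T$ ranges over all estimators based on the two samples.

## 3 Preliminary Technical Results

The first lemma splits the error into three terms. One is the deviation of a single sample mean, and the next two lemmas handle the others. All three are proved in Appendix A.1.

### 3.1 Tangent Decomposition

For a network $g$, define the gap between $h$ and its tangent at $f$ by

$$
B_g=h(\bar g)-h(f)-r(\bar g-f).
$$

For a NN class $\mathcal G$, define

$$
W_n(\mathcal G)=\sup_{g\in\mathcal G}\big|\mu_n[\bar g]-\nu_n[r\bar g]\big|.
$$

**Lemma 1 (Tangent decomposition)** *Suppose that $r\le\Lambda$. For every NN class $\mathcal G$ and every $g\in\mathcal G$,*

$$
\big|\hat{\mathsf D}_{\mathcal G}-\mathsf D\big|\le\big|\nu_n[\psi]-\nu[\psi]\big|+W_n(\mathcal G)+\nu_n[B_g]\quad\text{a.s.},\tag{3.1}
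$$

*and*

$$
0\le B_g\le\kappa\Lambda e^{\|g\|_\infty}(\bar g-f)^2.\tag{3.2}
$$

The only supremum on the right of (3.1) is $W_n$, in which $h$ does not appear. The exponential in (3.2) involves only one network, which we are free to choose.

### 3.2 Mean-Square Function Approximation

**Lemma 2 (Approximation error bound)** *If $c_{\mathsf{KB}}(f)\le M$, then $\|f\|_\infty\le4M$ and, for every $k\ge1$,*

$$
\inf_{g\in\mathcal G_k^{\mathsf R}(M)}\nu\big[(g-f)^2\big]\le\frac{4M^2}k.
$$

The proof writes $f$ as an affine function plus the mean of a random neuron, and averages $k$ copies of that neuron.

### 3.3 Estimation of the Linear Term

**Lemma 3 (Empirical estimation error bound)** *Suppose that $r\le\Lambda$. Let $\mathcal G=\mathcal G_k(1,a_2,a_3,a_4,\phi)$ with either activation, and put $A=ka_2+a_3+a_4$. Then*

$$
\mathbb E\,W_n(\mathcal G)\lesssim\Lambda(1+A)\sqrt{\frac{\log(2d)}n}.
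$$

Here $A=4a$ for $\mathcal G_k^{\mathsf R}(a)$, and $A=k+1$ for $\mathcal G_k^*(\phi)$.

## 4 Neural Estimation of $\mathsf f$-Divergences

### 4.1 KL, $\chi^2$ and Squared Hellinger Divergences

**Theorem 1 (Neural estimation)** *For each of the three divergences, the following hold.*

*(i) Let $f$ be continuous on $\mathcal X$. For $\mathsf H^2$, assume also that $r\le M$ and fix $t\le M^{-1/2}$. If $k_n\to\infty$ and $k_n^2(\log n)/n\to0$, then for either activation*

$$
\hat{\mathsf D}_{\mathcal G^*_{k_n}(\phi)}\longrightarrow\mathsf D\quad\text{a.s.}
$$

*(ii) Let $a\ge M\ge0$ and $t\le M^{-1/2}$. For all $k,n\ge1$,*

$$
\sup_{(\mu,\nu)\in\mathcal P(M)}\mathbb E\big|\hat{\mathsf D}_{\mathcal G_k^{\mathsf R}(a)}-\mathsf D\big|\lesssim_M\frac\kappa k+(1+a)\sqrt{\frac{\log(2d)}n}.\tag{4.1}
$$

*(iii) Fix sequences $a_k\ge0$ and $t_k\in(0,2]$ with $a_k\to\infty$ and $t_k\to0$. Then (4.1) holds with $a=a_k$ and $t=t_k$ for all $M$, $k$ and $n$, with a constant depending only on $M$ and the sequences.*

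The proof, in Appendix A.2.1, inserts Lemmas 2 and 3 into Lemma 1. For part (i), a density statement takes the place of Lemma 2.

**Remark 1 (Recovering the original statements)** Theorem 1 implies Theorems 4–6 of SG. Their consistency claims assume, for some $\rho\in(0,1)$, that $k_n\le\frac14(1-\rho)\log n$ for KL, $k_n=O(n^{(1-\rho)/5})$ for $\chi^2$, and $k_n=O(n^{(1-\rho)/3})$ for $\mathsf H^2$. Each of these implies $k_n^2(\log n)/n\to0$.

For the error bounds, put $\eta=\sqrt{\log(2d)/n}$ and use their parameter choices in part (iii):

| | Parameters | Bound of SG | Theorem 1 |
|---|---|---|---|
| KL | $a_k=1\vee\log\log k$ | $d^{1/2}k^{-1/2}+d^{3/2}(\log k)^7n^{-1/2}$ | $k^{-1}+a_k\eta$ |
| $\chi^2$ | $a_k=\log k$ | $dk^{-1/2}+d^{3/2}(\log k)^2n^{-1/2}$ | $k^{-1}+(1+\log k)\eta$ |
| $\mathsf H^2$ | $a_k=1/t_k=\log k$, $k\ge2$ | $d^{1/2}k^{-1/2}\log k+d^{3/2}(\log k)^3n^{-1/2}$ | $(k^{-1}+\eta)\log k$ |

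For $k\ge2$, the last column is dominated term by term by the preceding one, up to a universal constant. For $k=1$, it is $\lesssim d^{1/2}$, which their first term covers. Their bounds for known $M$ follow from part (ii) with $a=M$ and $t=M^{-1/2}$.

**Corollary 1 (Minimax optimality)** *Let $M>0$ for KL and $\chi^2$, and $M>1$ for $\mathsf H^2$. Then $\mathcal R_n^\star(M)\gtrsim_M n^{-1/2}$. For fixed $d$, the NE with $a=M$, $t=M^{-1/2}$ and any $k\ge\sqrt n$ attains this rate. With $k=n$ and the parameters of Remark 1, it does so up to logarithmic factors without knowledge of $M$.*

The lower bound is a two-point argument, given in Appendix A.2.2. For the excluded values of $M$, the class contains no pair with $\mu\ne\nu$.

### 4.2 Sigmoid Networks

**Proposition 1 (Sigmoid NN class)** *Theorem 1(ii)–(iii) and Corollary 1 remain true when $\mathcal G_k^{\mathsf R}$, $c_{\mathsf{KB}}$ and $\log(2d)$ are replaced by $\mathcal G_k^{\mathsf S}$, $c_{\mathsf B}$ and $d$, respectively.*

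The hidden weights now grow with $k$, so the neurons approach indicators of half-spaces. The proof in Appendix C therefore cites the classical VC bound for half-spaces. Theorem 1 does not depend on it.

### 4.3 Neural Estimation via the Donsker-Varadhan Formula

Theorem 1 also holds for the KL estimator $\check{\mathsf D}_{\mathcal G}=\sup_{g\in\mathcal G}\{\mu_n[g]-\log\nu_n[e^g]\}$. Its objective dominates that of (2.2), because $\log y\le y-1$. Its objective at $g$ also equals that of (2.2) at $g-c$, where $c=\log\nu_n[e^g]$ satisfies $|c|\le\|g\|_\infty$. Therefore

$$
\hat{\mathsf D}_{\mathcal G_k^{\mathsf R}(a)}\le\check{\mathsf D}_{\mathcal G_k^{\mathsf R}(a)}\le\hat{\mathsf D}_{\mathcal G_k^{\mathsf R}(7a)},\qquad
\hat{\mathsf D}_{\mathcal G_k^*(\phi)}\le\check{\mathsf D}_{\mathcal G_k^*(\phi)}\le\hat{\mathsf D}_{\mathcal G_{7k}^*(\phi)}.
$$

In the last inequality, $c$ is realized by $6k$ constant neurons with value $\phi(1)\ge1/2$. Applying Theorem 1 to the outer terms proves the claim.

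## 5 Concluding Remarks

The parametric rate of shallow NEs rests on three facts. A convex function lies above its tangent, an average of $k$ random neurons has variance $O(1/k)$, and a linear functional of a network is controlled by its values on single neurons. The first fact does not depend on the architecture, so Lemma 1 may also be useful for deep networks. As in SG, we assume that the supremum defining the NE is computed exactly, and we do not address optimization error.

## Appendix A. Proofs

### A.1 Proofs for Section 3

#### A.1.1 Proof of Lemma 1

By (2.1), $h(\bar u)=r\bar u-\psi+B_u$ for every $u\in\mathcal G$. Hence

$$
\mu_n[\bar u]-\nu_n[h(\bar u)]=\nu_n[\psi]+\big(\mu_n[\bar u]-\nu_n[r\bar u]\big)-\nu_n[B_u].
$$

Since $h$ is convex and $h'(f)=r$, we have $B_u\ge0$. Take the supremum over $u$, dropping $B_u$ for an upper bound and choosing $u=g$ for a lower bound:

$$
-W_n(\mathcal G)-\nu_n[B_g]\le\hat{\mathsf D}_{\mathcal G}-\nu_n[\psi]\le W_n(\mathcal G).
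$$

As $\mathsf D=\nu[\psi]$, this proves (3.1).

For KL, Taylor's theorem gives $B_g\le\frac12(r\vee e^g)(g-f)^2$. For $\chi^2$ and $\mathsf H^2$, direct computation gives $B_g=\frac14(g-f)^2$ and $B_g=r(\bar g-f)^2/(1-\bar g)$, respectively. Since $\Lambda\ge1$, and $1-\bar g\ge t$ in the last case, (3.2) follows. ∎

#### A.1.2 Proof of Lemma 2

Fix $M'>M$ and an extension, again called $f$, with $S_2\vee|f(0)|\vee\|\nabla f(0)\|_1\le M'$. Writing $F=e^{i\theta}|F|$ and taking real parts gives

$$
f(x)=\int\cos\big(\omega\cdot x+\theta(\omega)\big)\,|F|(\mathrm d\omega).
$$

For a smooth function $\xi$ and $|z|\le1$, Taylor's formula with integral remainder reads

$$
\xi(z)=\xi(0)+\xi'(0)z+\int_{-1}^1\xi''(s)\big(\operatorname{sgn}(s)(z-s)\big)_+\,\mathrm ds.\tag{A.1}
$$

For $\omega\neq0$ and $x\in\mathcal X$, apply it to $\xi(z)=\cos(\|\omega\|_1z+\theta(\omega))$ at $z=\omega\cdot x/\|\omega\|_1$. Integrating against $|F|$ yields

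$$
f(x)=f(0)+\nabla f(0)\cdot x+\mathbb E\big[\beta\,(w\cdot x+b)_+\big].\tag{A.2}
$$

Here $\omega$ has law $\|\omega\|_1^2|F|(\mathrm d\omega)/S_2$, the variable $s$ is independent and uniform on $[-1,1]$, and

$$
w=\operatorname{sgn}(s)\frac{\omega}{\|\omega\|_1},\qquad b=-|s|,\qquad\beta=-2S_2\cos\big(\|\omega\|_1s+\theta(\omega)\big).
$$

If $S_2=0$, then $f$ is constant and (A.2) holds with $(\beta,w,b)=0$. In either case $|\beta|\le2M'$ and $0\le(w\cdot x+b)_+\le1$ on $\mathcal X$. Thus $\|f\|_\infty\le4M'$.

Replace the expectation in (A.2) by an average over $k$ independent copies of $(\beta,w,b)$. This defines a random $g\in\mathcal G_k^{\mathsf R}(M')$ such that $g(x)$ has mean $f(x)$ and variance at most $4M'^2/k$. By Fubini's theorem, some realization satisfies $\nu[(g-f)^2]\le4M'^2/k$.

Finally, $(M/M')g$ belongs to $\mathcal G_k^{\mathsf R}(M)$ and is within $6(M'-M)$ of $g$ in sup-norm. Let $M'\downarrow M$. ∎

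#### A.1.3 Proof of Lemma 3

Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the samples. The following lemma is proved in Appendix B.1.

**Lemma 4 (Contraction)** *Let $U\subset\mathbb R^n$ be bounded with $0\in U$. Let $\ell_1,\dots,\ell_n:\mathbb R\to\mathbb R$ be $L$-Lipschitz with $|\ell_i(0)|\le L$. Then*

$$
\mathbb E\sup_{u\in U}\Big|\sum_i\varepsilon_i\ell_i(u_i)\Big|\le L\Big(2\,\mathbb E\sup_{u\in U}\Big|\sum_i\varepsilon_iu_i\Big|+\sqrt n\Big).
$$

For a function class $\mathcal F$, put

$$
\mathfrak R(\mathcal F)=\sup_{x_1,\dots,x_n\in\mathcal X}\mathbb E\sup_{u\in\mathcal F}\Big|\sum_i\varepsilon_iu(x_i)\Big|.
$$

Since $\mu[\bar g]=\nu[r\bar g]$, we have

$$
\mu_n[\bar g]-\nu_n[r\bar g]=(\mu_n-\mu)[\bar g]-(\nu_n-\nu)[r\bar g].
$$

We symmetrize each of the two terms. By Jensen's inequality, replacing the population mean by the mean of an independent sample can only increase the expected supremum. Swapping the $i$th points of the two samples preserves their joint law, so the $i$th difference may be multiplied by $\varepsilon_i$. The triangle inequality then gives

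$$
\mathbb E\,W_n(\mathcal G)\le\frac2n\,\mathbb E\sup_g\Big|\sum_i\varepsilon_i\bar g(X_i)\Big|+\frac2n\,\mathbb E\sup_g\Big|\sum_i\varepsilon_ir(Y_i)\bar g(Y_i)\Big|.
$$

The map $\tau$ is $1$-Lipschitz, and $|\tau(0)|\le1$ because $t\le2$. Conditionally on the samples, apply Lemma 4 with $\ell_i=\tau$ and with $\ell_i=r(Y_i)\tau$. For every NN class, we obtain

$$
\mathbb E\,W_n(\mathcal G)\le\frac{4\Lambda}n\big(2\,\mathfrak R(\mathcal G)+\sqrt n\big).\tag{A.3}
$$

It remains to bound $\mathfrak R(\mathcal G)$. Let $\mathcal A$ be the class of maps $x\mapsto w\cdot x+b$ with $\|w\|_1+|b|\le1$. For given points $x_i$, the supremum over $\mathcal A$ equals $V=\|\sum_i\varepsilon_i(x_i,1)\|_\infty$. For $\lambda>0$,

$$
e^{\lambda\mathbb EV}\le\mathbb Ee^{\lambda V}\le(2d+2)(\cosh\lambda)^n\le(2d+2)e^{n\lambda^2/2}.
$$

Optimizing over $\lambda$ gives $\mathfrak R(\mathcal A)\le\sigma:=\sqrt{2n\log(2d+2)}$.

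Every neuron of $\mathcal G$ belongs to $\phi\circ(2\mathcal A)$. Lemma 4 with $\ell_i=\phi$ shows that $\mathfrak R(\phi\circ(2\mathcal A))\le4\sigma+\sqrt n\le5\sigma$. By the triangle inequality,

$$
\mathfrak R(\mathcal G)\le5ka_2\sigma+(a_3+a_4)\sigma\le5A\sigma.
$$

Substituting this into (A.3) completes the proof. ∎

### A.2 Proofs for Section 4

#### A.2.1 Proof of Theorem 1

In parts (i) and (ii), we have $\tau(f)=f$. Indeed, for $\mathsf H^2$, $f=1-r^{-1/2}\le1-M^{-1/2}\le1-t$. Since $\tau$ is $1$-Lipschitz, every network $g$ then satisfies

$$
|\bar g-f|\le|g-f|.\tag{A.4}
$$

*Part (ii).* Lemma 2 gives $\|f\|_\infty\le4M$. Thus $r$ is at most $e^{4M}$, $1+2M$ and $M$ in the three cases, and we may take $\Lambda=e^{4M}$. By (2.1), $0\le\psi\le\Lambda^2$, so $\nu_n[\psi]$ has standard deviation at most $\Lambda^2/\sqrt n$. Taking expectations in (3.1) and using Lemma 3,

$$
\mathbb E\big|\hat{\mathsf D}_{\mathcal G_k^{\mathsf R}(a)}-\mathsf D\big|\lesssim\Lambda^2(1+a)\sqrt{\frac{\log(2d)}n}+\inf_{g\in\mathcal G_k^{\mathsf R}(a)}\nu[B_g].\tag{A.5}
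$$

This holds for all $a\ge0$ and $t\in(0,2]$. Under the hypotheses of (ii), restrict the infimum to $\mathcal G_k^{\mathsf R}(M)$. By (3.2), (A.4) and Lemma 2, it is at most $4M^2\kappa\Lambda e^{6M}/k$. This proves (4.1).

*Part (iii).* Choose $k_0$ such that $a_k\ge M$ and $t_k\le M^{-1/2}$ for all $k\ge k_0$. For these $k$, part (ii) applies. For $k<k_0$, take $g=0$ in (A.5). Since $|\tau(0)|\le1$, (3.2) gives

$$
\nu[B_0]\le\kappa\Lambda(4M+1)^2\le k_0\Lambda(4M+1)^2\,\frac\kappa k.
$$

*Part (i).* We use the following lemma, proved in Appendix B.2.

**Lemma 5 (Density)** *For either activation, the increasing union $\bigcup_k\mathcal G_k^*(\phi)$ is dense in $\mathsf C(\mathcal X)$.*

The hypotheses imply $r\le\Lambda$ for some finite $\Lambda$. We show that each term of (3.1) is eventually small, a.s. The first tends to zero by the strong law of large numbers.

For the second, write $W_n=W_n(\mathcal G^*_{k_n}(\phi))$. Lemma 3 gives $\mathbb EW_n\to0$. The inequality of McDiarmid (1989) states that if a function $W$ of $N$ independent variables changes by at most $c$ when any one variable is changed, then $\mathbb P(W\ge\mathbb EW+\delta)\le e^{-2\delta^2/(Nc^2)}$ for $\delta>0$. Here $|\bar g|\le3k_n$, so we may take $N=2n$ and $c=6\Lambda k_n/n$. Thus

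$$
\mathbb P\big(W_n\ge\mathbb EW_n+\delta\big)\le\exp\Big(-\frac{n\delta^2}{36\Lambda^2k_n^2}\Big).
$$

This is summable for every $\delta>0$, because $k_n^2(\log n)/n\to0$. By the Borel-Cantelli lemma, $W_n\to0$ a.s.

For the third, fix $\delta\in(0,1)$. Lemma 5 provides a network $g$ with $\|g-f\|_\infty\le\delta$ that belongs to $\mathcal G^*_{k_n}(\phi)$ for all large $n$. By (3.2) and (A.4), $\nu_n[B_g]\le\kappa\Lambda e^{\|f\|_\infty+1}\delta^2$. Let $\delta\downarrow0$ along a sequence. ∎

#### A.2.2 Proof of Corollary 1

The upper bounds follow from Theorem 1. For the lower bound we use Le Cam's two-point method (see Tsybakov, 2009, Chapter 2).

Let $\nu$ be uniform on $\mathcal X$ and put $v(x)=\cos(2\pi x_1)$. For $0\le s\le1/2$, let $\mu_s$ have density $1+sv$. Its potential is $f_s=q(sv)$, where $q(y)$ is $\log(1+y)$, $2y$ or $1-(1+y)^{-1/2}$. In each case $q$ is increasing on $(-1,1)$, and $q(y)=\sum_{j\ge1}q_jy^j$ with $|q_j|\le2$.

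The function $v^j$ is the Fourier transform of a probability measure supported in $\{\|\omega\|_1\le2\pi j\}$. Hence $f_s$ has a representation with

$$
S_1\vee S_2\le\sum_{j\ge1}2s^j(2\pi j)^2\lesssim s.
$$

Moreover, $f_s(0)=q(s)$, $\nabla f_s(0)=0$, $\mathsf D(\mu_s,\nu)\le s^2$ and $r\le1+s$. So there is $s_0\in(0,1/4]$, depending only on $M$, such that $(\mu_s,\nu)\in\mathcal P(M)$ for all $s\le2s_0$.

Put $\Delta(s)=\mathsf D(\mu_s,\nu)$. Since $\mathrm d\psi/\mathrm dr=f$, we have $\Delta'(s)=\nu[v\,q(sv)]$. This derivative is positive for $s>0$, nondecreasing in $s$, and independent of $d$. With $s_1=s_0(1+n^{-1/2})$, it follows that

$$
\Delta(s_1)-\Delta(s_0)\ge s_0\Delta'(s_0)\,n^{-1/2}.
$$

Let $P_j=\mu_{s_j}^{\otimes n}\otimes\nu^{\otimes n}$ for $j=0,1$. By (2.1), KL is at most $\chi^2$, so

$$
\mathsf D_{\mathsf{KL}}(P_1\|P_0)\le n(s_1-s_0)^2\,\nu\Big[\frac{v^2}{1+s_0v}\Big]\le s_0^2\le\frac1{16}.
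$$

Pinsker's inequality, $1-\int\mathrm dP_0\wedge\mathrm dP_1\le\sqrt{\mathsf D_{\mathsf{KL}}(P_1\|P_0)/2}$, now gives $\int\mathrm dP_0\wedge\mathrm dP_1\ge1/2$. By the triangle inequality, every estimator $T$ satisfies

$$
\mathbb E_{P_0}|T-\Delta(s_0)|+\mathbb E_{P_1}|T-\Delta(s_1)|\ge\tfrac12\big(\Delta(s_1)-\Delta(s_0)\big)\gtrsim_Mn^{-1/2}.\qquad∎
$$

## Appendix B. Proofs of Lemmas in Appendix A

### B.1 Proof of Lemma 4

By scaling, take $L=1$. Subtracting $\ell_i(0)$ from each $\ell_i$ costs at most $\mathbb E|\sum_i\varepsilon_i\ell_i(0)|\le\sqrt n$, so assume $\ell_i(0)=0$.

Since $0\in U$, the suprema of $\sum_i\varepsilon_i\ell_i(u_i)$ and of its negative are both nonnegative. They also have the same law. Removing the absolute value therefore costs at most a factor of $2$.

For any bounded $c:U\to\mathbb R$,

$$
\begin{aligned}
\sup_u\{c(u)+\ell_i(u_i)\}+\sup_v\{c(v)-\ell_i(v_i)\}
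&\le\sup_{u,v}\{c(u)+c(v)+|u_i-v_i|\}\\
&=\sup_u\{c(u)+u_i\}+\sup_v\{c(v)-v_i\},
\end{aligned}
$$

where the equality uses the symmetry between $u$ and $v$. Condition on all signs except $\varepsilon_i$, and let $c$ be the sum of the other terms. The display shows that replacing $\ell_i$ by the identity cannot decrease the expected supremum. Doing so for $i=1,\dots,n$ proves the lemma. ∎

### B.2 Proof of Lemma 5

A neuron with a large output weight can be split into copies with output weights at most $1$ in absolute value. Constants are multiples of the neuron $\phi(1)$. Hence the union is a linear space containing the constants. Let $\mathcal V$ be its closure.

Powers of linear forms span the polynomials. By the Weierstrass theorem, it thus suffices to show that $(w\cdot x)^m\in\mathcal V$ for $\|w\|_1\le1$ and $m\ge1$.

For the ReLU, use $z=z_+-(-z)_+$ when $m=1$. When $m\ge2$, apply (A.1) to $\xi(z)=z^m$. The Riemann sums of the integral converge uniformly in $z\in[-1,1]$.

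For the sigmoid, choose $b\in[-1,1]$ with $\phi_{\mathsf S}^{(m)}(b)\ne0$. This is possible because $\phi_{\mathsf S}$ is analytic and not a polynomial. The curve $s\mapsto\phi_{\mathsf S}(s\,w\cdot x+b)$, $|s|<1$, is smooth in $\mathsf C(\mathcal X)$ and lies in the closed subspace $\mathcal V$. Its $m$th derivative at $0$, namely $\phi_{\mathsf S}^{(m)}(b)(w\cdot x)^m$, therefore lies in $\mathcal V$. ∎

## Appendix C. Effective Error Bounds for Sigmoid Networks

We prove Proposition 1. The lower bound in Appendix A.2.2 already covers $c_{\mathsf B}$. For the upper bounds, the proof of Theorem 1(ii)–(iii) applies unchanged once we supply analogues of Lemmas 2 and 3.

*Approximation.* Let $c_{\mathsf B}(f)\le M<M'$. In Appendix A.1.2, replace (A.1) by

$$
\xi(z)=\xi(0)+\int_{-1}^1\operatorname{sgn}(s)\,\xi'(s)\,\mathbf 1\{\operatorname{sgn}(s)(z-s)>0\}\,\mathrm ds,
$$

and draw $\omega$ from $\|\omega\|_1|F|(\mathrm d\omega)/S_1$. With the same $w$ and $b$, and with $\beta=-2S_1\operatorname{sgn}(s)\sin(\|\omega\|_1s+\theta(\omega))$, we get

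$$
f(x)=f(0)+\mathbb E\big[\beta\,\mathbf 1\{w\cdot x+b>0\}\big],\qquad|\beta|\le2M'.
$$

As before, we take $\beta=0$ if $S_1=0$. In particular, $\|f\|_\infty\le3M'$.

For $k\ge2$, put $\lambda=\sqrt k\log k$ and replace the indicator by $\phi_{\mathsf S}(\lambda(w\cdot x+b))$. The two differ by at most $e^{-\lambda|z-s|}$, where $z=\omega\cdot x/\|\omega\|_1$. The mean of this difference over $s$ is at most $1/\lambda$.

Averaging $k$ independent copies thus gives a random network in $\mathcal G_k^{\mathsf S}(M')$ with pointwise bias at most $2M'/\lambda\le3M'/\sqrt k$ and variance at most $4M'^2/k$. Rescaling and letting $M'\downarrow M$, we obtain $\|f\|_\infty\le3M$ and

$$
\inf_{g\in\mathcal G_k^{\mathsf S}(M)}\nu\big[(g-f)^2\big]\le\frac{13M^2}k.
$$

For $k=1$, the same bound holds with $g=0$.

*Estimation.* Let $\mathcal H$ be the class of indicators $\mathbf 1\{w\cdot x+b>0\}$ with $w\in\mathbb R^d$ and $b\in\mathbb R$. Its VC dimension is at most $d+1$, so the classical VC bound gives $\mathfrak R(\mathcal H)\lesssim\sqrt{dn}$ (see Vershynin, 2018, proof of Theorem 8.3.23).

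Since $\phi_{\mathsf S}(y)=\int_0^1\mathbf 1\{y>\phi_{\mathsf S}^{-1}(s)\}\,\mathrm ds$, every sigmoid neuron is an average of members of $\mathcal H$. The constant $1$ also belongs to $\mathcal H$. Hence $\mathfrak R(\mathcal G_k^{\mathsf S}(a))\le3a\,\mathfrak R(\mathcal H)$, and (A.3) yields

$$
\mathbb E\,W_n\big(\mathcal G_k^{\mathsf S}(a)\big)\lesssim\Lambda(1+a)\sqrt{d/n}.\qquad∎
$$
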